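\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nub}{\underline{n}}
\newcommand{\lub}{\underline{l}}
\newcommand{\wt}{\mathop{\mathrm{wt}}\nolimits}
\newcommand{\dep}{\mathop{\mathrm{dep}}\nolimits}
\newcommand{\lev}{\mathop{\mathrm{lev}}\nolimits}
\newcommand{\per}{\mathop{\mathrm{per}}\nolimits}
\newcommand{\ch}{\mathrm{ch}}
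\newcommand{\st}{\mathrm{st}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title{On algebraic independence of multiple zeta values with large entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic relations among boundedly many motivic multiple zeta values of bounded depth with sufficiently large entries:
they all follow from the harmonic product and Euler's formula for even zeta values.
This contains a counterpart in characteristic zero of a theorem of Mishiba, with no condition on parities.
For entries at least two, we also prove a converse of the parity theorem up to finitely many exceptions in each depth.
The same statements for the real numbers follow from the period conjecture for mixed Tate motives.
\end{abstract}

\section{Introduction}
\subsection{Positive characteristic case}
Andr\'e (\cite[p.~231]{Andr}) asked for a multiple zeta value which is not a polynomial in Riemann zeta values.
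For Thakur's multizeta values over $\mathbb{F}_{q}(\theta)$, Mishiba (\cite{Mish}) gave a strong answer.
Suppose that $n_{1}, \dots, n_{d}$ are not multiples of $q-1$ and that no quotient of two of them is a power of the characteristic.
He showed that the Carlitz period and the values at all segments $(n_{i}, \dots, n_{j})$ are then algebraically independent.
Since then, all linear relations among Thakur's values have been found (\cite{CCM}, \cite{IKLNP}),
and Lai (\cite{Lai}) has given a polynomial basis of the algebra which they generate.
We return here to characteristic zero, and ask Mishiba's question there: which \emph{given} values are algebraically independent?

\subsection{Characteristic zero multiple zeta values}
For positive integers $n_{1}, \dots, n_{d}$ with $n_{d} \geq 2$, the multiple zeta value (MZV) is
$$\zeta_{\R}(n_{1}, \dots, n_{d}) := \sum_{0 < m_{1} < \cdots < m_{d}} \frac{1}{m_{1}^{n_{1}} \cdots m_{d}^{n_{d}}}.$$
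The order of summation is that of \cite{Bro1}, opposite to that of \cite{Mish}.
We reserve the word \textit{index} for tuples $\nub = (n_{1}, \dots, n_{d})$ all of whose entries are $\geq 2$,
and we write $\wt(\nub) := \sum_{i} n_{i}$ and $\dep(\nub) := d$.

Throughout, $\zeta(\nub)$ denotes the \emph{motivic} MZV, an element of Brown's algebra $\HH$ (\cite{Bro1}).
There is a ring homomorphism $\per \colon \HH \to \R$ sending $\zeta(\nub)$ to $\zeta_{\R}(\nub)$,
and Grothendieck's period conjecture predicts that it is injective.
In December 2026, OpenAI announced the algebraic independence of the odd zeta values (\cite{Open}) together with a Lean development of period theorems;
see \cite[\S 1, \S 4]{Xian} for these theorems and for related work of Goel on mixed Tate periods.
We have not checked these works, and our proofs do not use them.
If $\per$ is injective, each theorem of this introduction holds word for word for $\zeta_{\R}$.

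Brown proved that the values at Lyndon words in $2$ and $3$ are polynomial generators of $\HH$.
This does not decide whether other given values are independent, and the direct translation of Mishiba's theorem is false.
For $(3, 9, 5, 7)$ it fails because of the relation
$$28 \zeta(3, 9) + 150 \zeta(5, 7) + 168 \zeta(7, 5) = \frac{5197}{691} \zeta(12)$$
attached to the cusp form of weight $12$ (\cite{GKZ}), combined with $\zeta(5) \zeta(7) = \zeta(5, 7) + \zeta(7, 5) + \zeta(12)$.
Our first result says that no such relation of bounded size exists when the entries are large.

Let $\hh$ be the $\Q$-vector space on all indices, including the empty one, with the harmonic product $*$;
for example $(a) * (b) = (a, b) + (b, a) + (a+b)$.
The map $\zeta \colon \hh \to \HH$ is a ring homomorphism.
For even $m \geq 2$ we have Euler's formula $\zeta(m) = b_{m} \zeta(2)^{m/2}$ with $b_{m} \in \Q$.
Let $\hb$ be the quotient of $\hh$ by the ideal generated by the elements $(m) - b_{m} (2)^{*m/2}$.

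\begin{theo}\label{main_rel}
For all $d, M \geq 1$ there is an integer $N$ with the following property.
Let $\nub_{1}, \dots, \nub_{M}$ be indices of depth $\leq d$ whose entries are all $\geq N$.
Then for every $F \in \Q[X_{0}, \dots, X_{M}]$ we have
$$F(\zeta(2), \zeta(\nub_{1}), \dots, \zeta(\nub_{M})) = 0 \ \Longleftrightarrow \ F((2), \nub_{1}, \dots, \nub_{M}) = 0 \ \text{ in } \hb.$$
\end{theo}

Neither the degree of $F$ nor the weights are bounded, and the entries may be equal, close together or far apart.
As a special case we obtain Mishiba's statement.

\begin{theo}\label{main_seg}
For each $d \geq 1$ there is an integer $N$ such that, for any distinct integers $n_{1}, \dots, n_{d} \geq N$, the elements
$$\zeta(2), \qquad \zeta(n_{i}) \ \ (n_{i} \text{ odd}), \qquad \zeta(n_{i}, n_{i+1}, \dots, n_{j}) \ \ (1 \leq i < j \leq d)$$
are algebraically independent over $\Q$.
\end{theo}

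\subsection{Reduction to lower depth}
For $e \geq 0$, let $K_{e}$ be the field generated over $\Q$ by $\zeta(2)$ and all motivic MZVs of depth $\leq e$, entries $1$ being allowed.
The parity theorem (\cite{Tsum}, \cite{IKZ}) says that a value of depth $d \geq 2$ and of weight $\not\equiv d \pmod 2$ is a polynomial in values of lower depth.
It follows from the double shuffle relations, and therefore holds in $\HH$ (\cite{Soud}, \cite{Bro2}).
By the harmonic product, the same conclusion holds if $\nub$ is \textit{constant}, that is $n_{1} = \cdots = n_{d}$,
or an \textit{even palindrome}, that is $d$ is even and $n_{i} = n_{d+1-i}$ for all $i$.

For large entries we can say exactly which values answer Andr\'e's question.

\begin{theo}\label{main_andre}
For each $d \geq 2$ there is an integer $N$ such that the following conditions on an index $\nub$ of depth $d$ with all entries $\geq N$ are equivalent.

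$(1)$ $\zeta(\nub)$ is algebraic over $K_{1}$.

$(2)$ $\zeta(\nub) \in \Q[\zeta(2), \zeta(3), \zeta(5), \dots]$.

$(3)$ Either $\nub$ is constant, or $d = 2$ and $\wt(\nub)$ is odd.
\end{theo}

For a single value, much of this needs only one large entry.

\begin{theo}\label{main_par}
Let $d \geq 2$. The following hold for all but finitely many indices $\nub$ of depth $d$.

$(1)$ $\zeta(\nub)$ is algebraic over $K_{d-1}$ if and only if $\wt(\nub) \not\equiv d \pmod 2$, or $\nub$ is constant, or $\nub$ is an even palindrome.

$(2)$ If $d \geq 3$, $n_{d} \geq 3$, and $\nub$ is neither constant nor an even palindrome, then $\zeta(\nub)$ is transcendental over $K_{1}$.
\end{theo}

The closest earlier work known to us concerns the depth filtration as a whole.
Gangl, Kaneko and Zagier (\cite{GKZ}) treated depth two.
Brown (\cite{Bro2}) described the depth-graded coaction in all depths and formulated a motivic Broadhurst--Kreimer conjecture,
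whose totally odd part was studied by Tasaka (\cite{Tasa}).
We use Brown's description, but none of these conjectures.

\begin{rema}
$(1)$ In Theorem \ref{main_rel}, $N$ must grow at least linearly with $M$.
By \cite{GKZ}, the double zeta values of even weight $w$ with odd entries satisfy at least $w/12 - O(1)$ independent linear relations.
For $w = 12 N + O(1)$, some non-zero combination of them involves only entries $\geq N$.

$(2)$ Our proofs give no explicit value of $N$, and do not list the exceptions in Theorem \ref{main_par}.
We do not know how far the conditions on $n_{d}$ and on palindromes in Theorem \ref{main_par} (2) can be relaxed.
\end{rema}

\subsection{Outline of this paper}
Section \ref{notat} collects the facts on words that we need.
In Section \ref{review} we recall the derivations of $\HH$, and write their iterates on an MZV as a sum over trees of products of powers of linear forms.
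The entries of the index occur only as exponents.
In Section \ref{proof} we detect independence by commutators, as Mishiba did in his motivic Galois groups.
After passing to a limit the exponents become non-integral complex numbers, and monodromy isolates a single tree.
This step is a qualitative form of the $abc$ theorem for polynomials (\cite{BrMa}).
When weight and depth have opposite parities, Bernoulli numbers mix the different weights.
They are separated by Lemma \ref{gamma}, which is proved in \ref{app_proof}.

\section{Notations}\label{notat}
Put $R_{d} := x_{1} \cdots x_{d} \Q[x_{1}, \dots, x_{d}]$.
We identify an index $\nub$ of depth $d$ with the monomial $x_{1}^{a_{1}} \cdots x_{d}^{a_{d}} \in R_{d}$ and with the word $(a_{1}, \dots, a_{d})$, where $a_{i} := n_{i} - 1$.
An element $P \in R_{d}$ defines a linear form on the free associative algebra $\Q\langle e_{1}, e_{2}, \dots \rangle$:
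its value $\langle P, e_{a_{1}} \cdots e_{a_{d}} \rangle$ is the coefficient of $x_{1}^{a_{1}} \cdots x_{d}^{a_{d}}$ in $P$, and it vanishes on words of other lengths.

\begin{defi}
A linear combination of indices is \textit{decomposable} if it is a linear combination of shuffle products $v \sh w$ of non-empty words.
The \textit{level} of an index $\nub$ of depth $d$ is
$$\lev(\nub) := \begin{cases} d & \text{if } \wt(\nub) \equiv d \pmod 2, \\ d - 1 & \text{otherwise.} \end{cases}$$
The two cases correspond to monomials of even and of odd degree.
\end{defi}

We use three known facts.
The first two are theorems of Ree and of Radford (see \cite{Reut}), and the third is due to Duchamp and Thibon (\cite{DuTh}).
\begin{itemize}
\item[(W1)] $P$ is decomposable if and only if it vanishes on all Lie polynomials.
\item[(W2)] The shuffle algebra is the polynomial ring on the Lyndon words.
\item[(W3)] A single word of length $\geq 2$ is decomposable if and only if it is constant or an even palindrome.
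\end{itemize}
Modulo terms of lower depth, the harmonic product is the shuffle product.
Hence $\hh$ is the polynomial ring on the Lyndon indices (\cite{Hoff}), and $\hb$ is the polynomial ring on $(2)$ and the Lyndon indices of positive level.
An index of depth $\leq d$ is a polynomial in at most $2^{d^{2}}$ Lyndon indices.
Indeed, by induction on the depth, those which occur have depth $\leq d$, and their entries are sums of non-empty subfamilies of the given entries.

For $P \in R_{d}$ we set
\begin{align*}
P^{\ch}(z_{1}, \dots, z_{d}) &:= \sum \langle P, [e_{a_{1}}, [e_{a_{2}}, \dots, [e_{a_{d-1}}, e_{a_{d}}] \cdots ]] \rangle \, z_{1}^{a_{1}} \cdots z_{d}^{a_{d}}, \\
P^{\st}(z_{1}, \dots, z_{d}) &:= \sum \langle P, [ \cdots [[e_{a_{1}}, e_{a_{d}}], e_{a_{d-1}}], \dots, e_{a_{2}}] \rangle \, z_{1}^{a_{1}} \cdots z_{d}^{a_{d}}.
\end{align*}
The brackets in the first line span the Lie polynomials of degree $d$.
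If a multidegree contains $e_{b}$, the brackets in the second line with $a_{1} = b$ span the Lie polynomials of that multidegree.
So (W1) gives the following.
\begin{itemize}
\item[(W4)] If $P^{\ch} = 0$, then $P$ is decomposable.
If $P$ is a monomial, $b$ is one of its exponents, and the coefficient of $z_{1}^{b}$ in $P^{\st}$ is zero, then $P$ is decomposable.
\end{itemize}

\section{Review of motivic multiple zeta values}\label{review}
The facts in this section up to Theorem \ref{coaction} are taken from \cite[\S\S 2--3]{Bro1} and \cite{Bro2}.
The algebra $\HH$ is an integral domain, graded by weight.
It is spanned by motivic iterated integrals $I(s_{0}; s_{1} \cdots s_{w}; s_{w+1})$ with $s_{i} \in \{0, 1\}$, normalized so that
$\zeta(\nub) = I(0; 1 0^{a_{1}} \cdots 1 0^{a_{d}}; 1)$.
For $w \geq 1$, such an integral vanishes if $s_{0} = s_{w+1}$ or $s_{1} = \cdots = s_{w} = 0$.
Moreover, for $i + j \geq 1$,
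\begin{equation}\label{rules}
\begin{split}
I(1; s_{1} \cdots s_{w}; 0) &= (-1)^{w} I(0; s_{w} \cdots s_{1}; 1), \\
I(0; 0^{i} 1 0^{j}; 1) &= (-1)^{i} \binom{i+j}{i} \zeta(i+j+1).
\end{split}
\end{equation}
Let $\DD_{d}$ be the span of the integrals in which at most $d$ of $s_{1}, \dots, s_{w}$ equal $1$.
It is also the span of the motivic MZVs of depth $\leq d$.
We have $\DD_{0} = \Q$, and we put $\DD_{-1} := 0$.

Let $\LL$ be the space of indecomposable elements of $\HH / \zeta(2) \HH$, and $\LL_{r}$ its part of weight $r$.
For odd $r \geq 3$ the class of $\zeta(r)$ in $\LL_{r}$ is non-zero.
We fix a linear form $\kappa_{r} \colon \LL_{r} \to \Q$ with $\kappa_{r}(\zeta(r)) = 1$.

\begin{theo}[\cite{Gonc}, \cite{Bro1}]\label{coaction}
For each odd $r \geq 3$ there is a derivation $\partial_{r}$ of $\HH$, lowering the weight by $r$, which sends $I(s_{0}; s_{1} \cdots s_{w}; s_{w+1})$ to
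$$\sum_{p=0}^{w-r} \kappa_{r}\bigl(I(s_{p}; s_{p+1} \cdots s_{p+r}; s_{p+r+1})\bigr) \, I(s_{0}; s_{1} \cdots s_{p} s_{p+r+1} \cdots s_{w}; s_{w+1}).$$
\end{theo}

In particular $\partial_{r} \DD_{d} \subset \DD_{d-1}$, $\partial_{r} \zeta(r) = 1$, and $\partial_{r} \zeta(n) = 0$ for $n \neq r$.
We extend $\partial_{r}$ to the fraction field of $\HH$.
Let $\g_{f}$ be the span of the iterated commutators of $f$ derivations $\partial_{r}$.

\begin{lemm}\label{level}
Let $\xi \in \g_{f}$. Then $\xi$ vanishes on $K_{e}$ for $e < f$.
We have $\xi \zeta(\nub) = 0$ if $\lev(\nub) < f$, and $\xi \zeta(\nub) \in \Q[\zeta(2)]$ if $\lev(\nub) = f$.
\end{lemm}
\begin{proof}
The derivation $\xi$ lowers the depth by $f$, and changes the parity of the weight by $f$.
An element of $\DD_{0}$ of odd weight is zero, and an element of $\DD_{1}$ of even weight lies in $\Q[\zeta(2)]$.
\end{proof}

Define a linear map $Z \colon R_{d} \to \HH$ by $Z(x_{1}^{a_{1}} \cdots x_{d}^{a_{d}}) := a_{1}! \cdots a_{d}! \, \zeta(\nub)$, and put
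$$\partial(u) := \sum_{c \geq 2, \ c \text{ even}} \frac{u^{c}}{c!} \partial_{c+1}.$$
For $d \geq 2$ and $P \in R_{d}$, let $(T_{u} P)(x_{1}, \dots, x_{d-1})$ be the even part in $u$ of
\begin{equation}\label{def_T}
P(u, x_{1}, \dots, x_{d-1}) + \sum_{i=1}^{d-1} \bigl( P(\dots, x_{i} - u, u, \dots) - P(\dots, u, x_{i} - u, \dots) \bigr).
\end{equation}
Here the displayed pair replaces $x_{i}$ in the list $x_{1}, \dots, x_{d-1}$.
The next lemma is the transpose of Brown's formula for the linearized Ihara action (\cite{Bro2}).

\begin{lemm}\label{one_step}
We have $T_{u} P \in R_{d-1}[u]$ and $\partial(u) Z(P) \equiv Z(T_{u} P)$ modulo $\DD_{d-2}[u]$.
\end{lemm}
\begin{proof}
At $x_{i} = 0$ only the $i$-th summand of (\ref{def_T}) survives, and it is odd in $u$.
So $T_{u} P \in R_{d-1}[u]$.
Clearly $T_{u} P$ vanishes at $u = 0$.

Write $\{a_{1}, \dots, a_{d}\} := \zeta(\nub)$.
Modulo $\DD_{d-2}$, only the subwords $s_{p+1} \cdots s_{p+r}$ with exactly one letter $1$ contribute in Theorem \ref{coaction}, and they must satisfy $s_{p} \neq s_{p+r+1}$.
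By (\ref{rules}), $\partial_{c+1} \{a_{1}, \dots, a_{d}\}$ is congruent to
$$\delta_{c, a_{1}} \{a_{2}, \dots, a_{d}\}
+ \sum_{i=1}^{d-1} \left( (-1)^{a_{i+1}} \binom{c}{a_{i+1}} - (-1)^{a_{i}} \binom{c}{a_{i}} \right) \{\dots, a_{i} + a_{i+1} - c, \dots\},$$
where only the terms with $a_{i} + a_{i+1} - c \geq 1$ are kept.
For even $c$, the coefficient of $u^{c} x^{a+b-c}$ in $(x-u)^{a} u^{b}$ is
$(-1)^{b} \binom{c}{b} \frac{a! \, b!}{c! \, (a+b-c)!}$.
The two sides therefore agree.
\end{proof}

For $P \in R_{d}$ we set
$$\Phi_{P}(u_{1}, \dots, u_{d}) := (T_{u_{2}} \cdots T_{u_{d}} P)(u_{1}).$$
For a polynomial $\Phi$, we write $\Phi^{(k)}(u_{2}, \dots, u_{d})$ for its $k$-th derivative in $u_{1}$ at $u_{1} = 0$.
Iterating Lemma \ref{one_step}, we get
\begin{equation}\label{odd_gen}
\partial(u_{2}) \cdots \partial(u_{d}) Z(P) \equiv \sum_{m \geq 2} \zeta(m) \, \Phi_{P}^{(m-1)} \pmod{\Q[u_{2}, \dots, u_{d}]}.
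\end{equation}
If $P$ is homogeneous of even degree, then $\Phi_{P}$ is even in every variable, and
\begin{equation}\label{even_gen}
\partial(u_{1}) \cdots \partial(u_{d}) Z(P) = \Phi_{P}.
\end{equation}

By a \textit{tree} we mean a map $\tau \colon \{1, \dots, d\} \to \{0, \dots, d-1\}$ with $\tau(j) < j$ for all $j$.
The \textit{chain} is the tree $\tau(j) = j - 1$, and the \textit{star} is the tree with $\tau(j) = 1$ for all $j \geq 2$.

\begin{lemm}\label{trees}
We have
$$\Phi_{P} = 2^{1-d} \sum_{\tau} \sum_{\varepsilon} P_{\tau}(\ell_{1}, \dots, \ell_{d}), \qquad
\ell_{i} := \varepsilon_{i} u_{i} - \sum_{\tau(j) = i} \varepsilon_{j} u_{j},$$
where $\tau$ runs over the trees, $\varepsilon$ runs over the elements of $\{\pm 1\}^{d}$ with $\varepsilon_{1} = 1$,
and $P_{\tau}$ is a signed sum of at most $2^{d-1}$ polynomials obtained from $P$ by permuting the variables.
For the chain $P_{\tau} = P^{\ch}$, and for the star $P_{\tau} = P^{\st}$.
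\end{lemm}
\begin{proof}
The average over $\varepsilon$ takes the even parts, so consider $\varepsilon = (1, \dots, 1)$.
By (\ref{def_T}), the list of arguments of $P$ is built from $(u_{1})$ by inserting $u_{2}, \dots, u_{d}$ in turn.
The $j$-th item is either put in front, in which case we set $\tau(j) := 0$, or put next to an earlier item, whose number we call $\tau(j)$.
In the second case $u_{j}$ is subtracted from that item, and the sign is $+$ on the right and $-$ on the left.
The final value of the $i$-th item is $\ell_{i}$.
On the order of the items, the second case acts as the substitution $y_{\tau(j)} \mapsto [y_{\tau(j)}, y_{j}]$.
For the chain and the star this produces the brackets defining $P^{\ch}$ and $P^{\st}$.
\end{proof}

\begin{exam}
For $P = x_{1} x_{2}^{2}$ we find $\Phi_{P} = 3 u_{1} u_{2}^{2}$, so that $\partial_{3} \zeta(2, 3) = 3 \zeta(2)$.
This agrees with $\zeta(2, 3) = 3 \zeta(2) \zeta(3) - \frac{11}{2} \zeta(5)$.
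The constant $\partial_{5} \zeta(2, 3) = -\frac{11}{2}$ is invisible in (\ref{odd_gen}), and our arguments will avoid such constants.
\end{exam}

For $\gamma = \sum \gamma_{\sigma} \sigma \in \Q[S_{d}]$ we put $\gamma \Phi_{P} := \sum \gamma_{\sigma} \Phi_{P}(u_{\sigma(1)}, \dots, u_{\sigma(d)})$.
Expanding each $P_{\tau}$ into monomials, we write $\gamma \Phi_{P}$ as a sum of \textit{terms}
\begin{equation}\label{terms}
c \, \ell_{1}^{k_{1}} \cdots \ell_{d}^{k_{d}}, \qquad \ell_{i} = \varepsilon_{i} u_{\sigma(i)} - \sum_{\tau(j) = i} \varepsilon_{j} u_{\sigma(j)}.
\end{equation}
In each term the forms $\ell_{i}$ are linearly independent, and $(k_{1}, \dots, k_{d})$ is a permutation of the exponents of a monomial of $P$.

We define $\beta \in \Z[S_{d}]$ by $[\cdots[y_{1}, y_{2}], \dots, y_{d}] = \sum \beta_{\sigma} y_{\sigma(1)} \cdots y_{\sigma(d)}$.
Then $\beta_{\mathrm{id}} = 1$, and $\beta_{\sigma} = 0$ for every other $\sigma$ fixing $1$.
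For $d \geq 2$ we define $\beta'$ in the same way from the letters $y_{2}, \dots, y_{d}$, and regard it as a combination of permutations fixing $1$.

\section{Algebraic independence}\label{proof}
Theorems \ref{main_rel}, \ref{main_seg} and \ref{main_andre} will be deduced from the following statement.

\begin{theo}\label{main}
For all $d, M \geq 1$ there is an integer $N$ with the following property.
Let $e \geq 0$, and let $\nub_{i}$ be at most $M$ indices of depth $\leq d$ and level $> e$, with all entries $\geq N$.
Assume that no non-trivial linear combination of them is decomposable.
Then the $\zeta(\nub_{i})$ are algebraically independent over $K_{e}$.
\end{theo}

We shall take limits of sequences of counterexamples.
Fix a non-principal ultrafilter on the positive integers $\nu$; the words ``almost all $\nu$'' refer to it.
The corresponding ultrapower of $\Q$ is a field of characteristic zero with the cardinality of the continuum, and we embed it into $\C$.
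Thus each sequence $c = (c_{\nu})$ in $\Q$ has a limit $[c] \in \C$.
The limit is a ring homomorphism, and $[c] = 0$ if and only if $c_{\nu} = 0$ for almost all $\nu$.
We call a sequence $k$ of non-negative integers \textit{bounded} if it is constant for almost all $\nu$, and \textit{unbounded} otherwise.
It is unbounded if and only if $[k] \notin \Z$.
We usually omit $\nu$.

From now on, a \textit{form} is a non-zero linear form in $u_{1}, \dots, u_{d}$ with coefficients in $\{0, \pm 1\}$.
No form vanishes at $u^{\circ} := (3, 3^{2}, \dots, 3^{d})$.
For a sequence $\Phi$ of polynomials over $\Q$, we define $[\Phi] \in \C[\![u - u^{\circ}]\!]$ by taking the limit of each Taylor coefficient.
Binomial coefficients are polynomials in their upper argument.
So for a form $\ell$ we have
$$[\ell^{k}] = [\ell(u^{\circ})^{k}] \cdot (\ell / \ell(u^{\circ}))^{[k]},$$
which is a non-zero multiple of a branch of the complex power $\ell^{[k]}$.

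\begin{lemm}\label{monodromy}
$(1)$ Let $\lambda_{1}, \dots, \lambda_{r}$ be pairwise non-proportional forms.
Suppose that a finite sum of germs $c \, \lambda_{1}^{\alpha_{1}} \cdots \lambda_{r}^{\alpha_{r}}$ at $u^{\circ}$ is zero, where $c, \alpha_{i} \in \C$.
Then the partial sum over any given class of $(\alpha_{1}, \dots, \alpha_{r})$ in $(\C / \Z)^{r}$ is zero.

$(2)$ Let $\lambda_{1}, \dots, \lambda_{r}$ be linearly independent forms, and $Q$ a sequence of polynomials with a bounded number of monomials.
If $[Q(\lambda_{1}, \dots, \lambda_{r})] = 0$, then $Q = 0$ for almost all $\nu$.
\end{lemm}
\begin{proof}
$(1)$ Continuation around the hyperplane $\lambda_{i} = 0$ multiplies a germ by $\exp(2 \pi \sqrt{-1} \alpha_{i})$.
So the partial sums belong to distinct characters of the fundamental group of the complement of the hyperplanes.

$(2)$ Exponent vectors which are distinct for almost all $\nu$ have distinct limits.
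Complex powers of coordinates with distinct exponent vectors are linearly independent, being eigenvectors of the operators $\lambda_{i} \, \partial / \partial \lambda_{i}$.
\end{proof}

\begin{prop}\label{even}
For all $d, M \geq 1$ there is an integer $N$ with the following property.
If $P \in R_{d}$ has at most $M$ monomials, all its exponents are $\geq N$, and $\beta \Phi_{P} = 0$, then $P$ is decomposable.
\end{prop}
\begin{proof}
Otherwise, take a counterexample for each $N = \nu$.
All exponents are unbounded.
By Lemma \ref{monodromy} (1), we may keep in the equation $[\beta \Phi_{P}] = 0$ only those terms (\ref{terms}) whose forms are, up to sign and order,
\begin{equation}\label{chain_forms}
u_{1} - u_{2}, \quad u_{2} - u_{3}, \quad \dots, \quad u_{d-1} - u_{d}, \quad u_{d}.
\end{equation}
In any term, $u_{\sigma(j)}$ occurs in one form if $\tau(j) = 0$ and in two forms otherwise.
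In (\ref{chain_forms}) only $u_{1}$ occurs once.
Hence $\sigma(1) = 1$, $\ell_{1} = u_{1} - u_{2}$, and $\tau(j) \neq 0$ for $j \geq 2$.
Thus $\tau(2) = 1$, and no other $j$ has $\tau(j) = 1$.
This gives $\sigma(2) = 2$ and $\varepsilon_{2} = 1$.
Continuing in this way, we find that $\sigma$ is the identity, $\tau$ is the chain, and all $\varepsilon_{j}$ are $1$.
Therefore
$$[P^{\ch}(u_{1} - u_{2}, \dots, u_{d-1} - u_{d}, u_{d})] = 0.$$
By Lemma \ref{monodromy} (2) and (W4), $P$ is decomposable for almost all $\nu$, a contradiction.
\end{proof}

For monomials of odd degree we have to allow coefficients in $\Q[\zeta(2)]$, and hence different weights.
The following lemma will separate them.

\begin{lemm}\label{gamma}
Let $\mathcal{T}$ be a finite set of positive real numbers, the quotient of any two of which is irrational.
For distinct triples $(t, \delta, s) \in \mathcal{T} \times \Z \times \C$, no non-trivial linear combination of the functions
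$$m \mapsto t^{-m} \zeta_{\R}(m - \delta) \Gamma(m - s)$$
vanishes at all large even integers $m$.
\end{lemm}

Let $d \geq 2$, and let $P \in R_{d}$ be a non-zero polynomial all of whose monomials have odd degree.
For even $\delta \geq 0$, let $P_{\delta}$ be its homogeneous part of degree $\deg P - \delta$.
Let $\gamma \in \Q[S_{d}]$ be a combination of permutations fixing $1$.
For even $m \geq 2$ we consider the equation
\begin{equation}\label{weight_m}
\sum_{\delta < m} b_{m - \delta} \, (\gamma \Phi_{P_{\delta}})^{(m - \delta - 1)} = 0.
\end{equation}
In each term (\ref{terms}) we now have $\ell_{1} = u_{1} + \mu$, where $\mu, \ell_{2}, \dots, \ell_{d}$ do not involve $u_{1}$.

\begin{lemm}\label{separate}
Fix $\gamma$, and let $P$ be a sequence of such polynomials with a bounded number of monomials.
Suppose that for each large even $m$, the equation (\ref{weight_m}) holds for almost all $\nu$.
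Then for each form $\lambda$ and each $\alpha \in \C \smallsetminus \Z$ we have
$$\sum [c \, \mu^{k_{1} + 1} \ell_{2}^{k_{2}} \cdots \ell_{d}^{k_{d}}] = 0,$$
where the sum is over the terms of $\gamma \Phi_{P_{0}}$ with $\mu = \pm \lambda$ and $[k_{1}] = \alpha$.
\end{lemm}
\begin{proof}
Fix a large even $m$ and take the limit of (\ref{weight_m}).
Monomials with unbounded $\delta$ do not occur in it, so only finitely many integers $\delta$ are involved.
Put $r := m - \delta - 1$, which is odd.
The $r$-th derivative of $\ell_{1}^{k_{1}}$ at $u_{1} = 0$ is $k_{1} (k_{1} - 1) \cdots (k_{1} - r + 1) \mu^{k_{1} - r}$.
As $m$ is large, its limit is zero if $k_{1}$ is bounded or $\mu = 0$.
If $[k_{1}] = \alpha \notin \Z$ and $\mu = \pm \lambda$, its limit is
$$- \frac{\Gamma(m - \delta - 1 - \alpha)}{\Gamma(-\alpha)} \, \lambda^{\delta - m} \, [\mu^{k_{1} + 1}].$$
Let $G_{\lambda, \delta, \alpha}$ be the sum in the statement, formed with $P_{\delta}$ in place of $P_{0}$.
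It is an analytic germ independent of $m$.
Since $b_{m - \delta} = \zeta_{\R}(m - \delta) \zeta_{\R}(2)^{(\delta - m)/2}$, we obtain
$$\sum_{\pm \lambda, \, \delta, \, \alpha} \bigl( \zeta_{\R}(2)^{1/2} \lambda \bigr)^{\delta - m} \zeta_{\R}(m - \delta) \,
\frac{\Gamma(m - \delta - 1 - \alpha)}{\Gamma(-\alpha)} \, G_{\lambda, \delta, \alpha} = 0$$
for all large even $m$.
Evaluate this at a real point near $u^{\circ}$ at which $\lambda / \lambda'$ is irrational for all forms $\lambda' \neq \pm \lambda$.
By Lemma \ref{gamma}, every $G_{\lambda, \delta, \alpha}$ vanishes there.
Such points are dense in a real neighbourhood of $u^{\circ}$, so these germs are zero.
\end{proof}

\begin{prop}\label{odd}
For all $d \geq 2$ and $M \geq 1$ there is an integer $N$ with the following property.
Let $P \in R_{d}$ be non-zero with at most $M$ monomials, all of odd degree and with all exponents $\geq N$.
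If (\ref{weight_m}) holds with $\gamma = \beta'$ for all even $m \geq 2$ with at most $M$ exceptions, then $P_{0}$ is decomposable.
\end{prop}
\begin{proof}
Take a sequence of counterexamples as before.
At most $M$ integers $m$ are exceptional for almost all $\nu$, so Lemma \ref{separate} applies.
We use it with $\lambda = u_{2}$ and a fixed $\alpha$, and divide by the power of $u_{2}$ coming from $\mu^{k_{1}+1}$.
By Lemma \ref{monodromy} (1), we may keep only the terms in which $\ell_{2}, \dots, \ell_{d}$ are, up to sign and order, the last $d-1$ forms of (\ref{chain_forms}).

As in the proof of Proposition \ref{even}, $\sigma$ is then the identity and $\tau$ is the chain.
Now $\varepsilon_{2} = \cdots = \varepsilon_{d}$ may be $1$ or $-1$.
The two choices contribute equally, because $\deg P_{0} + 1$ is even.
By Lemma \ref{monodromy} (2), the part of $P_{0}^{\ch}$ whose first exponent has limit $\alpha$ vanishes for almost all $\nu$.
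This holds for each of the finitely many $\alpha$ which occur.
So $P_{0}^{\ch} = 0$ for almost all $\nu$, and (W4) gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ larger than the integers given by Propositions \ref{even} and \ref{odd} for $M$ and all depths $\leq d$.
Suppose that the $\zeta(\nub_{i})$ satisfy a non-zero polynomial over $K_{e}$, and choose one of least degree.
Let $F_{i}$ be the value of its $i$-th partial derivative.
Some $F_{i}$ is non-zero.
Let $f > e$ be the largest level of an index $\nub_{i}$ with $F_{i} \neq 0$.
By Lemma \ref{level},
$$\sum_{\lev(\nub_{i}) = f} F_{i} \, \xi \zeta(\nub_{i}) = 0 \qquad (\xi \in \g_{f}).$$
This is a linear system for the $F_{i}$ with coefficients in $\Q[\zeta(2)]$, so it has a non-zero solution in $\Q[\zeta(2)]$.
The space $\g_{f}$ is spanned by homogeneous operators.
Taking a homogeneous component, we get a homogeneous expression
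$$y = \sum_{\lev(\nub_{i}) = f} c_{i} \, \zeta(2)^{h_{i}} \zeta(\nub_{i})$$
killed by $\g_{f}$, where the $c_{i} \in \Q$ are not all zero.
We discard the indices with $c_{i} = 0$.
Each remaining index has depth $f$ or $f+1$.
If it has depth $f$, then $\xi \zeta(\nub_{i}) \in \Q$, so it contributes to $\xi y$ only in weight $2 h_{i}$.

Suppose first that all remaining indices have depth $f$.
Fix one of the values $h$ taken by the $h_{i}$, and write $\sum_{h_{i} = h} c_{i} \zeta(\nub_{i})$ as $Z(P)$, where $P$ is the corresponding combination of monomials.
Then $P$ is homogeneous of even degree, and $\g_{f}$ kills $Z(P)$.
By (\ref{even_gen}) we have $\beta \Phi_{P} = 0$.
So $P$ is decomposable by Proposition \ref{even}, contrary to our assumption.

Suppose next that some remaining indices have depth $f+1$, and let $h$ be the least of their $h_{i}$.
Their part of $y$ is $\sum_{\delta} \zeta(2)^{h + \delta/2} Z(P_{\delta})$,
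where $P \in R_{f+1}$ is a combination of their monomials with non-zero coefficients.
These monomials have odd degree.
Apply $[\cdots[\partial(u_{2}), \partial(u_{3})], \dots, \partial(u_{f+1})]$ to $y$, and take the component of weight $2h + m$, where $m \geq 2$ is even and $2h + m \neq 2 h_{i}$ for all $i$.
Neither the indices of depth $f$ nor the constants omitted in (\ref{odd_gen}) contribute to this component.
We obtain exactly (\ref{weight_m}) with $\gamma = \beta'$.
By Proposition \ref{odd}, $P_{0}$ is decomposable, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main_rel} and \ref{main_seg}]
In $\hb$, the indices of Theorem \ref{main_rel} are polynomials in $(2)$ and at most $2^{d^{2}} M$ Lyndon indices of positive level.
The latter have depth $\leq d$ and entries $\geq N$.
By (W2), no non-trivial linear combination of them is decomposable.
For $N$ large, Theorem \ref{main} with $e = 0$ shows that $\zeta$ is injective on the subalgebra generated by them and $(2)$.
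This proves Theorem \ref{main_rel}.

The segments in Theorem \ref{main_seg} have positive level and distinct sets of entries, and none of them is decomposable, by (W3).
The space of decomposable elements is graded by the multiset of entries.
So Theorem \ref{main} applies to them with $e = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_andre}]
The harmonic product and the parity theorem give $(3) \Rightarrow (2)$, and $(2) \Rightarrow (1)$ is clear.
Assume that $(3)$ fails, so that $\lev(\nub) \geq 2$.
If $\nub$ is not decomposable, Theorem \ref{main} with $e = 1$ shows that $(1)$ fails.

Otherwise $\nub$ is a non-constant even palindrome, and $d \geq 4$.
The index $\nub' := (n_{1}, \dots, n_{d-1})$ is non-constant and has odd depth, so it is not decomposable.
The antipode identity
$$\sum_{i=0}^{d} (-1)^{i} (n_{1}, \dots, n_{i}) \sh (n_{d}, \dots, n_{i+1}) = 0$$
shows that $\nub - (n_{1}) \sh \nub'$ is a combination of shuffle products of words of length $\leq d-2$.
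Hence, in $\hh$, the element $\nub - (n_{1}) * \nub'$ is the sum of a polynomial in indices of depth $\leq d-2$ and a linear combination of indices of depth $d-1$ and weight $\wt(\nub)$.

Choose a Lyndon index $\lub$ of depth $d-1$ which occurs, with coefficient $c \neq 0$, when $\nub'$ is written as a polynomial in Lyndon indices.
Since $\wt(\lub) < \wt(\nub)$, it occurs in the polynomial for $\nub$ only through the term $c \, (n_{1}) * \lub$.
The values of the Lyndon indices of level $\leq 1$ lie in $K_{1}$.
The others which occur, among them $\zeta(\lub)$, are algebraically independent over $K_{1}$ by Theorem \ref{main}.
Thus $\zeta(\nub)$ is a non-constant polynomial over $K_{1}$ in algebraically independent elements, and $(1)$ fails.
\end{proof}

In the last proof some exponents may be bounded, and we use the star in place of the chain.

\begin{proof}[Proof of Theorem \ref{main_par}]
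The ``if'' part of $(1)$ was recalled in the introduction.
Suppose that one of the other assertions has infinitely many counterexamples of depth $d$.
They give a sequence of distinct monomials $P \in R_{d}$, which are not decomposable by (W3).
At least one exponent is unbounded.

$(1)$ Here $P$ has even degree and $Z(P)$ is algebraic over $K_{d-1}$.
By Lemma \ref{level}, $\g_{d}$ kills $Z(P)$, so $\beta \Phi_{P} = 0$.
Put $t := u_{1} - u_{2} - \cdots - u_{d}$, and fix $J \subset \{2, \dots, d\}$.
By Lemma \ref{monodromy} (1), we may keep in $[\beta \Phi_{P}] = 0$ only the terms in which the forms with unbounded exponents are exactly $\pm t$ and the $\pm u_{j}$ with $j \in J$.

A form $\ell_{i}$ involves all $d$ variables only if $i = 1$ and $\tau$ is the star.
So each of these terms is a monomial in $t, u_{\sigma(2)}, \dots, u_{\sigma(d)}$.
Treat $t$ as an additional independent variable, and let $G(t, u_{1}, \dots, u_{d})$ be the limit of their sum, a germ at $(t(u^{\circ}), u^{\circ})$.
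It vanishes on the hyperplane $t = u_{1} - u_{2} - \cdots - u_{d}$.
It is homogeneous in $t$ and the $u_{j}$ with $j \in J$, the degree being the sum of the limits of the unbounded exponents of $P$.
The corresponding Euler vector field is transversal to the hyperplane, because the form $t + \sum_{j \in J} u_{j}$ does not vanish at $u^{\circ}$.
Hence $G = 0$.
As in Lemma \ref{monodromy} (2), the sum of these monomials in $d+1$ variables is zero for almost all $\nu$.

All exponents of $P$ are positive.
So the monomials which do not contain the variable $u_{1}$ are those with $\sigma(1) = 1$.
For them $\sigma$ is the identity, by the choice of $\beta$, and all $\varepsilon_{j}$ are $1$.
Letting $J$ vary, we see that the coefficient of $z_{1}^{b}$ in $P^{\st}$ is zero for almost all $\nu$, for each unbounded exponent $b$.
This contradicts (W4).

$(2)$ By $(1)$, we may assume that $P$ has odd degree.
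The algebraic closure of $K_{1}$ in the fraction field of $\HH$ is stable under the $\partial_{r}$, and is killed by their commutators.
So the left side of (\ref{odd_gen}) is symmetric in $u_{2}, \dots, u_{d}$, and hence so is every $\Phi_{P}^{(m-1)}$.

Put $t := u_{2} + \cdots + u_{d}$.
For an unbounded exponent $b$, let $Q_{b}(z_{2}, \dots, z_{d})$ be the coefficient of $z_{1}^{b}$ in $P^{\st}$.
It is non-zero by (W4).
Apply Lemma \ref{separate} with $\lambda = t$, $\alpha = [b]$ and $\gamma = \mathrm{id} - \sigma$, for each $\sigma$ fixing $1$.
Only the star contributes, with two choices of signs which contribute equally.
We conclude that $Q_{b}$ is symmetric for almost all $\nu$.

If $b$ occurred twice in the word $P$, each monomial of $Q_{b}$ would have an exponent $b$.
By symmetry and $[e_{b}, e_{b}] = 0$, we would have $Q_{b} = 0$.
So $P = (v, b, w)$ with words $v, w$ not containing $b$.
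Expanding the bracket, we see that $Q_{b}$, read from $z_{d}$ to $z_{2}$, is $(-1)^{p} \, \overline{v} \sh w$,
where $\overline{v}$ is the reverse of $v$ and $p$ is its length.
The symmetric elements of the shuffle algebra form the subalgebra generated by the letters.
By (W2), this subalgebra contains every divisor of any of its non-zero elements.
So $v$ and $w$ are symmetric, and
$$P = (\underbrace{a, \dots, a}_{p}, \ b, \ \underbrace{c, \dots, c}_{r}), \qquad p + r = d - 1 \geq 2.$$
This description holds for every unbounded exponent.
Since $d \geq 3$, it follows that $b$ is the only one.
So $p, r$ and those of $a, c$ which occur are constant for almost all $\nu$.
If $r \geq 1$, then $c = n_{d} - 1 \geq 2$.

We now use the symmetry of $\Phi_{P}^{(1)}$.
By Lemma \ref{monodromy} (1), the part of its limit in which $t$ has a non-integral exponent is symmetric.
This part comes from two kinds of terms.
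First, $\tau$ may be the star with $k_{1} = b$.
These terms give a multiple of $t^{b-1} Q_{b}(u_{2}, \dots, u_{d})$, which is symmetric.
Secondly, we may have $k_{2} = b$, $\tau(j) = 2$ for all $j \geq 3$, and $\tau(2) \in \{0, 1\}$.
The two admissible choices of signs again contribute equally.
For $\varepsilon = (1, -1, 1, \dots, 1)$, the insertion rule in the proof of Lemma \ref{trees} shows that these terms add up to $2^{1-d}$ times
$$(-t)^{b} \Bigl( (-1)^{p-1} (u_{1} + u_{2})^{a} E_{p-1} + (-1)^{p} \bigl( u_{1}^{c} - (u_{1} + u_{2})^{c} \bigr) E_{p} \Bigr).$$
Here $E_{i}$ is the sum of $\prod_{j \in I} u_{j}^{a} \prod_{j \notin I} u_{j}^{c}$ over the subsets $I \subset \{3, \dots, d\}$ with $i$ elements, the products being over $3 \leq j \leq d$.
The first summand is absent if $p = 0$, and the second if $r = 0$.
Taking the coefficient of $u_{1}$, we find that
$$S := a \, u_{2}^{a-1} E_{p-1} + c \, u_{2}^{c-1} E_{p}$$
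is symmetric in $u_{2}, \dots, u_{d}$.
Let $k$ be the least of those of $a, c$ which occur in $P$.
All coefficients in this expression are positive, so $S$ contains a monomial of degree $k - 1$ in $u_{2}$.
But $S$ is divisible by $u_{3}^{k}$.
This is a contradiction.
\end{proof}

\appendix
\def\thesection{Appendix \Alph{section}}
\section{}\label{app_proof}
It remains to prove the analytic lemma used in Section \ref{proof}.

\begin{proof}[Proof of Lemma \ref{gamma}]
Suppose that a combination with coefficients $c_{t, \delta, s}$, not all zero, vanishes for all large even $m$.
Divide it by $\Gamma(m)$ and expand $\zeta_{\R}(m - \delta)$ as a series.
We get
$$\sum_{t \in \mathcal{T}} \sum_{j \geq 1} (t j)^{-m} \sum_{s} C_{t, s}(j) \frac{\Gamma(m - s)}{\Gamma(m)} = 0, \qquad
C_{t, s}(j) := \sum_{\delta} c_{t, \delta, s} \, j^{\delta}.$$
The numbers $t j$ are pairwise distinct, and only finitely many of them lie below any bound.
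A non-zero Laurent polynomial has finitely many zeros, so some $C_{t, s}(j)$ is non-zero.
Take $(t, j)$ with $t j$ least such that the numbers $C_{s} := C_{t, s}(j)$ are not all zero.

We have $\Gamma(m - s) / \Gamma(m) = m^{-s} (1 + O(1/m))$.
Comparing with the remaining terms, we find that
$$\sum_{s} C_{s} \frac{\Gamma(m - s)}{\Gamma(m)} = O(\rho^{m})$$
for some $\rho < 1$.
Among the $s$ with $C_{s} \neq 0$, let $\mathcal{S}$ be the set of those with least real part, and put
$$g(x) := \sum_{s \in \mathcal{S}} C_{s} \exp(- \sqrt{-1} \, x \, \mathrm{Im} \, s).$$
Then $g(\log m) \to 0$ as $m \to \infty$ through even integers.
The function $g$ is uniformly continuous and $\log (m+2) - \log m \to 0$, so $g(x) \to 0$ as $x \to \infty$.
On the other hand, the imaginary parts of the elements of $\mathcal{S}$ are distinct, so the mean value of $|g|^{2}$ on $[0, \infty)$ is $\sum_{s \in \mathcal{S}} |C_{s}|^{2} > 0$.
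This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Andr} Y.~Andr\'e, \textit{Une introduction aux motifs (motifs purs, motifs mixtes, p\'eriodes)}, Panoramas et Synth\`eses \textbf{17}, Soc. Math. France, 2004.
\bibitem{Bro1} F.~Brown, \textit{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.
\bibitem{Bro2} F.~Brown, \textit{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021), 529--572.
\bibitem{BrMa} W.~D.~Brownawell and D.~W.~Masser, \textit{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.
\bibitem{CCM} C.-Y.~Chang, Y.-T.~Chen and Y.~Mishiba, \textit{On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi \textbf{11} (2023).
\bibitem{DuTh} G.~Duchamp and J.-Y.~Thibon, \textit{Le support de l'alg\`ebre de Lie libre}, Discrete Math. \textbf{76} (1989), 123--129.
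\bibitem{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \textit{Double zeta values and modular forms}, in Automorphic forms and zeta functions, World Scientific, 2006, 71--106.
\bibitem{Gonc} A.~B.~Goncharov, \textit{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.
\bibitem{Hoff} M.~E.~Hoffman, \textit{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.
\bibitem{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \textit{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.
\bibitem{IKLNP} B.-H.~Im, H.~Kim, K.~N.~Le, T.~Ngo Dac and L.~H.~Pham, \textit{Zagier--Hoffman's conjectures in positive characteristic}, Forum Math. Pi \textbf{12} (2024).
\bibitem{Lai} L.~Lai, \textit{A polynomial basis for the multizeta algebra in positive characteristic}, arXiv:2609.24773.
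\bibitem{Mish} Y.~Mishiba, \textit{On algebraic independence of certain multizeta values in characteristic $p$}, J. Number Theory \textbf{173} (2017), 512--528.
\bibitem{Open} OpenAI, \textit{Algebraic independence of odd zeta values}, OpenAI Math Release preprint, December 11, 2026.
\bibitem{Reut} C.~Reutenauer, \textit{Free Lie algebras}, Oxford University Press, 1993.
\bibitem{Soud} I.~Soud\`eres, \textit{Motivic double shuffle}, Int. J. Number Theory \textbf{6} (2010), 339--370.
\bibitem{Tasa} K.~Tasaka, \textit{On linear relations among totally odd multiple zeta values related to period polynomials}, Kyushu J. Math. \textbf{70} (2016), 1--28.
\bibitem{Tsum} H.~Tsumura, \textit{Combinatorial relations for Euler--Zagier sums}, Acta Arith. \textbf{111} (2004), 27--42.
\bibitem{Xian} Li Xiang, \textit{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.
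\end{thebibliography}

\end{document}
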